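# A one-page proof of the Auscher–Martell good-λ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weighted two-parameter good-λ theorem of Auscher and Martell, including its strong-type and weak-type conclusions and the case $F\in L^1$. The hypothesis is used only through one bound for $\int_EF$ over subsets $E$ of a cube. One choice of $E$ gives the good-λ inequality, and another removes the a priori finiteness assumption. The only inequalities used are Hölder's and the weak $(1,1)$ bound for the maximal function. The proof also removes the restriction $p\ge1$ in the case $F\in L^1$.

## 1. The theorem

Cubes are open and have sides parallel to the axes. The cube $3Q$ is concentric with $Q$ and has three times its side length. We write
$$\langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad Mf(x)=\sup_{Q\ni x}\langle |f|\rangle_Q .$$
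A locally integrable $w\ge0$ belongs to $RH_{s'}$, where $1/s+1/s'=1$, if there is a constant $A\ge1$ such that
$$\langle w^{s'}\rangle_Q^{1/s'}\le A\langle w\rangle_Q\quad\text{for all cubes }Q.$$
An average with exponent $\infty$ means an essential supremum. We write $w(E)=\int_Ew$.

**Theorem 1.** Let $1<q\le\infty$, $a\ge1$, $1\le s<\infty$ and $w\in RH_{s'}$. Let $F,G,H_1,H_2\ge0$ be measurable on $\mathbb R^n$. Suppose that for every cube $Q$ there are $G_Q,H_Q\ge0$ with $F\le G_Q+H_Q$ a.e. on $Q$ and
$$\langle H_Q^q\rangle_Q^{1/q}\le a\big(MF(x)+MH_1(x)+H_2(y)\big),\qquad \langle G_Q\rangle_Q\le G(y)$$
for all $x,y\in Q$.

**(i)** For all $\lambda>0$, $K\ge K_0:=5\cdot3^na$ and $0<\gamma<1$,
$$w\{MF>K\lambda,\ G+H_2\le\gamma\lambda\}\le C\Big(\frac{a^q}{K^q}+\frac\gamma K\Big)^{1/s}w\{MF+MH_1>\lambda\}.$$
Here $C=C(n,q,s,A)$, and $a^q/K^q=0$ if $q=\infty$.

**(ii)** Let $0<p<q/s$, and let $X$ be $L^p(w)$ or $L^{p,\infty}(w)$. If $MF\in L^{p,\infty}(w)$, or if $F\in L^1(\mathbb R^n)$, then
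$$\|MF\|_X\le C\big(\|G\|_X+\|MH_1\|_X+\|H_2\|_X\big),$$
where $C=C(n,q,s,A,a,p)$.

This contains every assertion of the main result of Auscher and Martell [AM, Theorem 3.1]. Their version of (ii) assumes either that $MF\in X$, or that $F\in L^1$ and $p\ge1$.

## 2. Previous proofs and what is new

Good-λ inequalities go back to Burkholder and Gundy [BG]. The unweighted two-parameter inequality comes from [ACDH] and [Au], and a related method is due to Caffarelli and Peral [CP].

The simplest earlier proof of the full weighted statement that I know is the original one [AM, §6.1]. It has two parts.

1. For (i), it takes a Whitney decomposition and localizes the maximal function. It then estimates $M(G_Q\mathbf 1_Q)$ by the weak $(1,1)$ inequality and $M(H_Q\mathbf 1_Q)$ by the weak $(q,q)$ inequality, with a separate argument for $q=\infty$.
2. For $F\in L^1$, the case needed in the applications to operators, it replaces $w$ by $\min(w,N)$. This uses the fact, stated there without proof, that these weights belong to $RH_{s'}$ uniformly in $N$. It then estimates doubly truncated integrals of the distribution function, bounds a boundary term using $p\ge1$, and removes the truncations. The weak-type case is left to the reader.

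There are later local variants. Berkovits, Kinnunen and Martell [BKM] prove a dyadic one. Shen [Sh, §§2–3] proves a weighted one using maximal dyadic cubes in place of Whitney cubes, again with two maximal inequalities. He passes to $\mathbb R^n$ using a Muckenhoupt condition tied to $p$ and its self-improvement. That passage does not work under the hypotheses of Theorem 1. The local estimate leaves an error $w(Q)^{1/p}\langle F\rangle_Q$, which tends to infinity as $Q\uparrow\mathbb R^n$ when $w=|x|^\alpha\in RH_\infty$ with $\alpha$ large.

The simplification here is to put the hypothesis on $F$ in the set form that is customary for $A_\infty$ weights [CF]. This is inequality (3) below. After it, the functions $G_Q$ and $H_Q$ never appear again.

- **Step 1** applies (3) to a union of cubes on which $F$ has a large average. This removes the splitting of the maximal function, the weak $(q,q)$ inequality and the separate $L^\infty$ estimate.
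- **Step 3** is the main new point. It applies (3) to a fixed cube carrying half the mass of $F$, and shows that $MF$ is already dominated pointwise by a multiple of $G+MH_1+H_2$ on most of every large cube. This short argument replaces the truncations in part 2 above. No boundary term arises, so every $p\in(0,q/s)$ is allowed.

The other devices are standard. The use of $M(F\mathbf 1_E)$ in Step 1 reflects the classical refined form of the weak-type inequality [Gr, Theorem 2.1.6]. The cubes in Step 2 are selected as in [Sh]. The iteration of a level-set inequality in Step 4 is familiar from [CP]; here it gives all cases of (ii) at once.

Section 4, which is not needed for Theorem 1, shows that $F\in L^1$ can be replaced by $F\in L^r$ for any $1\le r<q$, and for no $r>q$.

## 3. Proof of Theorem 1

### Three inequalities

The Hardy–Littlewood inequality states that
$$|\{Mf\ge\tau\}|\le\frac{3^n}{\tau}\|f\|_1\qquad(\tau>0).\tag{1}$$
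To recall its proof, take $0<\tau'<\tau$ and cover a compact subset of $\{Mf>\tau'\}$ by finitely many cubes with $\langle|f|\rangle_R>\tau'$. Select disjoint ones greedily, largest first. Their triples cover the compact set, whose measure is therefore at most $3^n\|f\|_1/\tau'$. Then let $\tau'\uparrow\tau$.

Put
$$\Phi=MF+MH_1,\qquad U=G+MH_1+H_2 .$$
Let $E$ be a measurable subset of a cube $Q$, with $t=|E|/|Q|>0$. Hölder's inequality, applied to $w\mathbf 1_E$ and to $H_Q\mathbf 1_E$, gives
$$w(E)\le A\,t^{1/s}\,w(Q),\tag{2}$$
$$\frac1{|Q|}\int_EF\le G(y)+a\,t^{1-1/q}\big(\Phi(x)+H_2(y)\big)\qquad(x,y\in Q).\tag{3}$$

We may assume that neither $w$ nor $F$ vanishes a.e. Fixing a cube $E$ with $w(E)>0$ and letting $Q\uparrow\mathbb R^n$ in (2) shows that $w(\mathbb R^n)=\infty$.

For $K\ge K_0$ and $0<\gamma<1$, set
$$b=4\cdot3^n,\qquad \delta=\frac{b\gamma}K+\Big(\frac{ba}K\Big)^q,\qquad \varepsilon=A(6^n\delta)^{1/s}.$$
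Note that $ba/K<1$; the second term of $\delta$ is $0$ when $q=\infty$. Finally, let
$$\Omega_\lambda=\{\Phi>\lambda\},\qquad B_\lambda=\{MF>K\lambda,\ G+H_2\le\gamma\lambda\}.$$
The set $\Omega_\lambda$ is open and contains $B_\lambda$.

### Step 1. If a cube $P$ is not contained in $\Omega_\lambda$, then $|P\cap B_\lambda|\le\delta|3P|$.

Take $x\in P\setminus\Omega_\lambda$ and $y\in P\cap B_\lambda$. If there is no such $y$, there is nothing to prove. Let $E$ be the union of all cubes $R$ that meet $P$ and satisfy $\langle F\rangle_R>K\lambda$. Then $P\cap B_\lambda\subset E$, and $M(F\mathbf 1_E)>K\lambda$ on $E$.

Each such $R$ is smaller than $P$, since otherwise $x\in3R$ and $\langle F\rangle_R\le3^nMF(x)\le3^n\lambda$. Hence $E\subset3P$. With $t=|E|/|3P|$, inequalities (1) and (3) give
$$Kt\le\frac{3^n}{\lambda|3P|}\int_EF\le3^n\big(\gamma+2at^{1-1/q}\big)\le b\max\{\gamma,\ at^{1-1/q}\}.$$
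Thus $t\le b\gamma/K$ or $t^{1/q}\le ba/K$, the latter being impossible if $q=\infty$. In either case $t\le\delta$.

### Step 2. If a cube $Q$ is not contained in $\Omega_\lambda$, then $w(Q\cap B_\lambda)\le\varepsilon\,w(Q\cap\Omega_\lambda)$.

Let $Q_j$ be the maximal dyadic subcubes of $Q$ contained in $\Omega_\lambda$. They are disjoint, and they cover the open set $Q\cap\Omega_\lambda$ up to a null set. Step 1 applies to the parent of $Q_j$ and gives $|Q_j\cap B_\lambda|\le6^n\delta|Q_j|$. By (2), $w(Q_j\cap B_\lambda)\le\varepsilon\,w(Q_j)$. Summing over $j$ proves the claim.

If $\Omega_\lambda\ne\mathbb R^n$, letting $Q\uparrow\mathbb R^n$ gives
$$w(B_\lambda)\le\varepsilon\,w(\Omega_\lambda).\tag{4}$$
If $\Omega_\lambda=\mathbb R^n$, the right side of (4) is infinite. **This proves (i).**

### Step 3. Let $S=\{\gamma MF>KU\}$. If $F\in L^1$, then $|Q\cap S|\le\delta|Q|$ for all large cubes $Q$ centred at $0$.

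Fix a cube $E$ with $\int_EF\ge\frac12\|F\|_1$. Let $Q\supset E$ be so large that $a(|E|/|Q|)^{1-1/q}\le\gamma/K$. For $x\in Q\cap S$, inequality (3) with $y=x$ gives
$$\frac{\|F\|_1}{2|Q|}\le U(x)+\frac\gamma KMF(x)\le\frac{2\gamma}KMF(x).$$
By (1), $|Q\cap S|\le(b\gamma/K)|Q|\le\delta|Q|$.

### Step 4. Proof of (ii).

We may assume $\|U\|_X<\infty$. Since $ps<q$, we can choose $K$ large and then $\gamma$ small so that
$$\varepsilon(2K)^p\le\tfrac12 .$$
If $MF\in L^{p,\infty}(w)$, let $D=\mathbb R^n$. Otherwise $F\in L^1$, and we let $D$ be any cube given by Step 3. Put $f(\lambda)=w(D\cap\Omega_\lambda)$. Then $f(\lambda)=O(\lambda^{-p})$ as $\lambda\to0$. In the first case this holds because $\Phi\le MF+U$, and in the second because $f\le w(D)<\infty$.

For **every** $\lambda>0$ we have
$$w(D\cap B_\lambda\cap S)\le\varepsilon f(\lambda).$$
If $D=\mathbb R^n$, this follows from (4). If $D$ is a cube, it follows from Step 2 when $D\not\subset\Omega_\lambda$, and from Step 3 and (2) when $D\subset\Omega_\lambda$.

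At a point where $\Phi>2K\lambda$ and $U\le\gamma\lambda$, we have $MF>K\lambda$, so the point lies in $B_\lambda\cap S$. Therefore
$$f(2K\lambda)\le\varepsilon f(\lambda)+w\{U>\gamma\lambda\}\qquad(\lambda>0).$$
Iterating $N$ times gives
$$f(\lambda)\le\varepsilon^Nf\big((2K)^{-N}\lambda\big)+\sum_{k=1}^N\varepsilon^{k-1}w\{U>\gamma(2K)^{-k}\lambda\}.$$
For fixed $\lambda$ and $D$, the first term is $O(2^{-N})$. Let $N\to\infty$, and then, if $D$ is a cube, let $D\uparrow\mathbb R^n$. We obtain
$$w\{MF>\lambda\}\le\sum_{k=1}^\infty\varepsilon^{k-1}w\{U>\gamma(2K)^{-k}\lambda\}.$$
Now integrate against $p\lambda^{p-1}d\lambda$, or multiply by $\lambda^p$ and take the supremum. For either choice of $X$,
$$\|MF\|_X^p\le\sum_{k=1}^\infty\varepsilon^{k-1}\frac{(2K)^{kp}}{\gamma^p}\|U\|_X^p\le2\Big(\frac{2K}\gamma\Big)^p\|U\|_X^p .$$
Since $\|U\|_X^p\le3^p\big(\|G\|_X^p+\|MH_1\|_X^p+\|H_2\|_X^p\big)$, **this proves (ii).** ∎

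## 4. A complement: how much decay of $F$ is needed

Integrability of $F$ entered only through Step 3. A variant of that step needs much less. Let $Q_\tau$ denote the cube of volume $\tau$ centred at $0$.

**Proposition 2.** In Theorem 1(ii), the assumption $F\in L^1$ can be replaced by
$$\langle F\rangle_{Q_\tau}=O(\tau^{-\beta})\quad\text{as }\tau\to\infty,\quad\text{for some }\beta>1/q.$$
In particular, it can be replaced by $F\in L^r$ for any $1\le r<q$. If $q<\infty$, the conclusion can fail for each $0\le\beta<1/q$ and for each $r>q$.

*Proof.* Keep $K,\gamma,\delta$ from Step 4, and assume again that $\|U\|_X<\infty$ and that $F$ does not vanish a.e. Fix $\theta\in(1/q,\beta)$. Choose $L>1$ so large that
$$\eta:=aL^{1/q-1}\le\frac\gamma K,\qquad \Lambda:=\frac{L^{\theta-1/q}}{2a}>\max\Big\{3^n,\frac{9^n}\delta\Big\}.$$
Let $S'=\{\eta MF>U\}$. We claim that $|Q\cap S'|\le\delta|Q|$ for arbitrarily large cubes $Q$ centred at $0$.

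The function $h(\tau)=\tau^\theta\langle F\rangle_{Q_\tau}$ is continuous, is eventually positive, and tends to $0$. Hence there are arbitrarily large $\tau$ with $h(\tau)>0$ and $h(\sigma)\le h(\tau)$ for all $\sigma\ge\tau$. For such a $\tau$, put
$$E=Q_\tau,\qquad Q=Q_{L\tau},\qquad m=L^{-\theta}\langle F\rangle_E>0.$$
Then $\langle F\rangle_{Q_\sigma}\le m$ for all $\sigma\ge L\tau$.

For $x\in Q\cap S'$, inequality (3) gives
$$L^{\theta-1}m\le U(x)+\eta MF(x)\le2\eta MF(x),$$
so $MF(x)\ge\Lambda m$. A cube $R\ni x$ that is at least as large as $Q$ lies in $Q_{3^n|R|}$, and so $\langle F\rangle_R\le3^nm<\Lambda m$. All other cubes containing $x$ lie in $3Q$. Thus $M(F\mathbf 1_{3Q})(x)\ge\Lambda m$, and (1) gives
$$|Q\cap S'|\le\frac{3^n}{\Lambda m}\int_{3Q}F\le\frac{9^n}\Lambda|Q|\le\delta|Q|.$$
This proves the claim.

Now repeat Step 4 with these cubes as $D$, with $S'$ in place of $S$, and with $\{U>K\eta\lambda\}$ in place of $\{U>\gamma\lambda\}$. This is allowed because a point where $\Phi>2K\lambda$ and $U\le K\eta\lambda\le\gamma\lambda$ lies in $B_\lambda\cap S'$. We obtain $MF\in X$, so Theorem 1(ii) applies with its original constant. If $F\in L^r$ with $1\le r<q$, Hölder's inequality gives the decay condition with $\beta=1/r$.

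For the counterexample, let $0\le\beta<1/q$ and $F(x)=(1+|x|)^{-n\beta}$. Given a cube $Q$, put $\rho=\sup_Q(1+|x|)$. If $\operatorname{diam}Q\le\rho/2$, then $1+|x|\ge\rho/2$ on $Q$. Otherwise $|Q|\ge c_n\rho^n$ and
$$\int_QF^q\le\int_{|x|<\rho}|x|^{-n\beta q}\,dx=C\rho^{n-n\beta q}.$$
In both cases $\langle F^q\rangle_Q^{1/q}\le C\rho^{-n\beta}\le C\,MF(x)$ for all $x\in Q$. So the hypotheses on cubes hold, for a suitable $a$, with $H_Q=F$ and $G_Q=G=H_1=H_2=0$. The norm inequality fails for every nonzero weight. Given $r>q$, the choice $1/r<\beta<1/q$ makes $F\in L^r$. ∎

We make no claim about the endpoint $r=q<\infty$.
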